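# Tangential boundary convergence for elliptic equations without the $A_\infty$ condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett, Dumont and Morris proved tangential convergence of solutions of $\operatorname{div}(A\nabla u)=0$ to boundary data with $s$ derivatives in $L^p$, assuming solvability of the $L^p$ Dirichlet problem. We replace this assumption by a condition on elliptic measure that is necessary and sufficient for the tangential maximal inequality. On Lipschitz domains the condition holds for every operator exactly when $sp\ge1$. For continuous coefficients on $C^1$ domains it holds for all $s>0$, even when elliptic measure is singular. We also lower their bound for the divergence set to the optimal one, obtain exponential contact at the critical Sobolev exponent, and allow Ahlfors regular boundaries without any connectivity assumption.

## 1. Introduction

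### 1.1. Known results

Let $L=-\operatorname{div}(A\nabla)$, where $A$ is real, measurable, bounded and uniformly elliptic, and not necessarily symmetric. Write $(D)_p$ for the estimate $\|N_*u_f\|_p\lesssim\|f\|_p$ for continuous compactly supported data, where $N_*$ is the nontangential maximal operator. Let $\delta$ denote distance to the boundary.

Bennett, Dumont and Morris [BDM] work in the half-space and in bounded Lipschitz domains of $\mathbb R^{n+1}$. They assume $(D)_p$ and take data with $s$ derivatives in $L^p$, where $sp\le n$. With $\beta_0=1-sp/n$, they prove the following for the regions $|X-\xi|<K\delta(X)^\beta$.

* An $L^p$ maximal inequality and almost everywhere convergence hold for $\beta=\beta_0$ if $sp<n$, and for every $\beta>0$ if $sp=n$.
* For $\beta_0<\beta\le1$, the divergence set has dimension at most $n-n(\beta-\beta_0)$.

For Poisson integrals in the half-space, tangential convergence is due to Nagel, Rudin and Shapiro [NRS], including exponential contact when $sp=n$; see also [NS, Do]. In that setting Ahern and Nagel [AN] proved estimates against singular measures and obtained the Hausdorff exponent $(n-sp)/\beta$; see also [AB]. Cifuentes, Dorronsoro and Sueiro [CDS] treated approximate identities on spaces of homogeneous type, with applications to Lipschitz domains. Mizuta [Mi] and Matsumoto and Mizuta [MaM] obtained tangential limits of monotone functions whose weighted Dirichlet integral is assumed finite.

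Recently Barton, Mayboroda and Pacati [BMP] proved well-posedness with Besov data, weighted gradient bounds and averaged boundary values, under a quantitative connectivity hypothesis. Their result holds for all operators near the line $s=1/p$, and in a larger range under $(D)_q$. Their main theorems give sufficient conditions and do not concern tangential limits. The lower thresholds for $s$ in Theorem 3(a),(b) below have the same form as theirs.

### 1.2. Setting

Let $n\ge1$. Throughout, $\Omega\subset\mathbb R^{n+1}$ is either

* the half-space $\{(t,x):t>0\}$, in which case $d=n$; or
* a bounded open set with $d$-Ahlfors regular boundary, where $n-1<d<n+1$.

Put $F=\partial\Omega$, $\sigma=\mathcal H^d|_F$ and $\Delta(\xi,r)=F\cap B(\xi,r)$. Thus $\sigma(\Delta(\xi,r))\approx r^d$ for $\xi\in F$ and $r<\operatorname{diam}F$. Let $\rho=\min(\delta,1)$, and let $\omega^X$ be the elliptic measure of $L$.

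Fix $1<p<\infty$ and $0<s\le d/p$. The data space $\mathcal X$ is any of the following.

**(A)** For $s<1$, the space $W^{s,p}(F)$, with
$$\|f\|^p=\|f\|_p^p+\iint\frac{|f(y)-f(z)|^p}{|y-z|^{d+sp}}\,d\sigma(y)\, d\sigma(z).$$

**(B)** For the half-space, the Bessel potential space $\mathscr L^p_s$, the space $W^{s,p}$, or the space $C^p_s$. The last has norm $\|f\|_p+\|f^\sharp_s\|_p$, where
$$f_s^\sharp(x)=\sup_{\Delta\ni x}\ \inf_{\deg\pi\le \lfloor s\rfloor}|\Delta|^{-1-s/n}\int_\Delta|f-\pi|.$$

**(C)** For a bounded $C^{l,1}$ domain and $s\le l+1$, the space $W^{s,p}(F)$ defined by charts.

These include all the data spaces of [BDM] with $s>0$. As there, $f(\xi)$ means the limit of the $\sigma$-averages of $f$ over $\Delta(\xi,r)$ as $r\to0$ if a finite limit exists, and $+\infty$ otherwise. With this representative, put $u_f(X)=\int f\,d\omega^X$. Under the hypotheses of [BDM], this is their solution.

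Fix dyadic cubes on $F$ ([HK], after relabelling generations). These are nested Borel partitions $\mathcal D_k$, $k\ge0$, such that each $Q\in\mathcal D_k$ has diameter at most $\ell(Q):=2^{-k}$ and contains a ball $\Delta(x_Q,c_02^{-k})$. Let $\mathcal D$ be their disjoint union.

**Definition.** Let $\dim_pL$ be the supremum of those $D\ge0$ for which there is $C$ with
$$\sum_{Q\in\mathcal D_k}\omega^X(Q)^{p'}\le C\Big(\frac{2^{-k}}{\rho(X)}\Big)^{D(p'-1)}\qquad(X\in\Omega,\ k\ge0).$$
This is a uniform version of the $L^{p'}$-dimension of elliptic measure.

For $0<t\le1$ put
$$\kappa(t)=t^{d-sp}\quad\text{if }sp<d,\qquad \kappa(t)=(\log(e/t))^{1-p}\quad\text{if }sp=d.$$
For $d-sp<\gamma\le d$ and $K>1$ define
$$\Gamma_\gamma(\xi)=\{X\in\Omega:|X-\xi|<K\kappa(\rho(X))^{1/\gamma}\},\qquad N_\gamma u(\xi)=\sup_{\Gamma_\gamma(\xi)}|u|.$$
If $sp<d$, this is the region of order $\beta=(d-sp)/\gamma$. If $sp=d$, it has exponential contact with the boundary.

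Let $E_\gamma(f)$ be the set of $\xi$ at which either $f(\xi)=\infty$, or $u_f(X)$ fails to tend to $f(\xi)$ as $X\to\xi$ in $\Gamma_\gamma(\xi)$. A *$\gamma$-measure* is a Borel measure on $F$ with $\mu(\Delta(\xi,r))\le r^\gamma$ for all $\xi\in F$ and $r\le1$.

### 1.3. Results

**Theorem 1.** *Suppose $\dim_pL>d-sp$. Then every $f\in\mathcal X$ is integrable for every $\omega^X$, and $Lu_f=0$. For all $\gamma\in(d-sp,d]$ and $K>1$ the following hold.*

*(a) $\|N_\gamma u_f\|_{L^p(\mu)}\le C\|f\|_{\mathcal X}$ for every $\gamma$-measure $\mu$.*

*(b) $\mathcal H^\gamma(E_\gamma(f))=0$. Nontangential convergence holds outside a set of dimension at most $d-sp$. In the half-space this set has zero Bessel $(s,p)$-capacity.*

*If $\Omega$ also satisfies the interior corkscrew condition, the tangential conclusions are optimal for each such $L$:*

*(c) Every $E\subset F$ with $\mathcal H^\gamma(E)=0$ is contained in $E_\gamma(f)$ for some $f\in\mathcal X$.*

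*(d) Let $\psi$ be nondecreasing, with $\psi(0+)=0$ and $\limsup_{t\to0}\psi(t)^d/\kappa(t)=\infty$. There is $f\in\mathcal X$ such that, for every $\xi\in F$, $u_f$ is unbounded as $X\to\xi$ in $\{|X-\xi|<\psi(\rho(X))\}$.*

**Theorem 2.** *Let $sp<d$ and $K>1$. The following are equivalent, where $f$ ranges over $\mathcal X\cap C_0(F)$.*

*(i) $\dim_pL>d-sp$.*

*(ii) $\|N_du_f\|_{L^p(\sigma)}\le C\|f\|_{\mathcal X}$.*

*(iii) $\|N_du_f\|_{L^{p,\infty}(\sigma)}\le C\|f\|_{\mathcal X}$.*

*(iv) $|u_f(X)|\le C\rho(X)^{s-d/p}\|f\|_{\mathcal X}$ for all $X\in\Omega$.*

**Theorem 3.**

*(a) For every $L$ we have $\dim_pL\ge n-1+\varepsilon$, where $\varepsilon>0$ depends only on $\Omega$ and the ellipticity constants. Hence Theorem 1 applies to every $L$ when $sp\ge d-n+1$.*

*(b) $(D)_p$ implies $\dim_pL\ge d$. If $d=n$ and $(D)_q$ holds for some $q>p$, then Theorem 1 applies when $sp\ge(q-p)/(q-1)$.*

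*(c) If $\Omega$ is a bounded $C^1$ domain and $A\in C(\overline\Omega)$, then $\dim_pL\ge n$ for every $p$.*

*(d) If $sp<1$, there are a symmetric $L$ in the half-space and $0\le f\in\mathcal X$ with $u_f\equiv+\infty$.*

### 1.4. Comparison with [BDM]

Theorems 1 and 3(b) contain the main theorems of [BDM]. Their half-space regions also have a conical part at heights $t\ge1$, which their hypothesis $(D)_p$ controls directly. In their own setting we gain the following.

1. **The hypothesis is now exact for the maximal inequality.** No hypothesis on elliptic measure is needed when $sp\ge1$, for example for $W^{1,p}$ data, and this threshold cannot be lowered. Theorem 3(c) includes operators with singular elliptic measure [CFK, MoM], for which every $(D)_q$ fails.

2. **The divergence set is smaller.** For $0<\beta_0<\beta<1$ it is null for Hausdorff measure of dimension
$$\frac{n\beta_0}{\beta}=n-n(\beta-\beta_0)-\frac{n(1-\beta)(\beta-\beta_0)}{\beta}.$$
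Every such null set lies in a divergence set. This extends the Ahern–Nagel exponent to all operators satisfying the maximal inequality.

3. **The critical case is settled for every $L$.** When $sp=n$, convergence holds with the optimal exponential contact. The divergence set for each power region has dimension $0$, in place of the bound $n(1-\beta)$.

Theorem 2 characterises the maximal inequality. We do not claim that (i) is necessary for purely qualitative convergence.

## 2. Standard facts and notation

Constants may depend on $\Omega,L,s,p,\gamma,K$. Angle brackets denote averages, taken with respect to $\sigma$ on surface balls and Lebesgue measure on solid balls.

Since $d>n-1$, the complement of $\Omega$ satisfies the capacity density condition. We use the Harnack and Caccioppoli inequalities and the following facts; see [HKM, Chapters 2, 3, 6] and [Mz].

**(E1)** Each $\omega^X$ is a probability measure. For $f\in C_0(F)$, $u_f$ is a bounded solution, continuous on $\overline\Omega$, with boundary values $f$. The maximum principle holds for bounded solutions on open subsets of $\Omega$.

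**(E2)** Let $v$ solve $Lv=0$ or $L^Tv=0$ in $\Omega\cap B(Z,r)$. Suppose it vanishes on $F\cap B(Z,r)$, continuously or in the Sobolev sense, and extend it by zero. Then for every $q>0$,
$$\sup_{B(Z,r/2)}|v|\le C_q\langle|v|^q\rangle_{B(Z,r)}^{1/q}.$$
There is $\varepsilon\in(0,1)$, depending only on $\Omega$ and ellipticity, such that if $Z\in F$ and $Y\in B(Z,r/2)$, then
$$|v(Y)|\lesssim(|Y-Z|/r)^\varepsilon\sup_{B(Z,r/2)}|v|.$$

**(E3)** Consequently there is $K_0\ge8$ such that $\omega^Y(\Delta(\xi,K_0r/2))\ge\frac12$ whenever $\xi\in F$ and $|Y-\xi|\le4r$.

**(E4)** For $v\in W_0^{1,2}(\Omega)$ and $\xi\in F$, $\|v\|_{L^2(B(\xi,r))}\lesssim r\|\nabla v\|_{L^2(\Omega)}$.

In the half-space we also use the following results of [CFMS]; see [KKPT] for nonsymmetric coefficients.

**(E5)** The Green function satisfies $G_L(X,Y)=G_{L^T}(Y,X)$, and
$$\omega^X(\Delta(\xi,r))\approx r^{n-1}G_L(X,(r,\xi))\qquad(|X-\xi|\ge4r).$$
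If $v,w$ are positive solutions in $\Omega\cap B(\xi,4r)$ vanishing on $\Delta(\xi,4r)$, then on $\Omega\cap B(\xi,r)$ we have $v\lesssim v(r,\xi)$ and $v/w\approx v(r,\xi)/w(r,\xi)$.

Put
$$a=\frac dp-s\ge0,\qquad S_k(X)=\Big(\sum_{Q\in\mathcal D_k}\omega^X(Q)^{p'}\Big)^{1/p'}\le1.$$
The condition $\dim_pL>d-sp$ says exactly that, for some $b>a$,
$$S_k(X)\lesssim\big(2^{-k}/\rho(X)\big)^b\qquad(X\in\Omega,\ k\ge0).\tag{1}$$

All sequences $c=(c_Q)_{Q\in\mathcal D}$ below are nonnegative, and $\|c\|$ is the $\ell^p$ norm. Define the discrete potential
$$Pc=\sum_{Q\in\mathcal D}\ell(Q)^{-a}c_Q\mathbf 1_Q.$$
For $R\in\mathcal D_k$, let $(T_\lambda c)_R$ be the sum of $c_Q$ over those $Q\in\mathcal D_k$ for which $\Delta(x_Q,\lambda2^{-k})$ meets $R$. Bounded overlap gives
$$\sum_{Q\in\mathcal D_k}c_Q\mathbf 1_{\Delta(x_Q,\lambda2^{-k})}\le\sum_{R\in\mathcal D_k}(T_\lambda c)_R\mathbf 1_R,\qquad\|T_\lambda c\|\lesssim_\lambda\|c\|.\tag{2}$$
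We use the bumps $\varphi_Q=(1-\operatorname{dist}(\cdot,Q)/\ell(Q))_+$, which satisfy $\mathbf 1_Q\le\varphi_Q\le\mathbf 1_{\Delta(x_Q,2\ell(Q))}$ on $F$.

## 3. Reduction to discrete potentials

The two lemmas of this section are versions of Wolff's inequality; compare [AH, Chapter 4]. They are all that we need to know about $\mathcal X$.

**Lemma 4.** *For $f\in\mathcal X$ there are functions $\phi_m\in C_0(F)$ and sequences $c^m$, $m\ge0$, with $\phi_0=0$ and*
$$|f-\phi_m|\le Pc^m\ \text{ everywhere on }F,\qquad\|c^m\|\lesssim\|f\|_{\mathcal X},\qquad\|c^m\|\to0.$$

*Proof.* We first write $f=\sum_{k\ge0}f_k$ almost everywhere, with $f_k\in C_0(F)$ and
$$|f_k(\xi)|\lesssim2^{-ks}\langle g\rangle_{\Delta(\xi,\lambda2^{-k})},\qquad g\ge0,\quad\|g\|_p\lesssim\|f\|_{\mathcal X},\tag{3}$$
for a fixed $\lambda\ge2$.

In case (A), let $I_kf(\xi)$ be the average of $f$ with weight $(1-2^k|\xi-\cdot|)_+$. Set $f_0=I_0f$ and $f_k=I_kf-I_{k-1}f$. For $k\ge1$, $|f_k(\xi)|$ is at most a constant times the double average of $|f(y)-f(z)|$ over $\Delta(\xi,2^{1-k})$. Hölder's inequality gives (3) with
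$$g(y)=|f(y)|+\Big(\int\frac{|f(y)-f(z)|^p}{|y-z|^{d+sp}}\,d\sigma(z)\Big)^{1/p}.$$

In case (B), $\mathscr L^p_s$ and $W^{s,p}$ are Triebel–Lizorkin spaces, so they embed in $C^p_s$ [Do, Proposition 3]. Choose $\eta\in C_c^\infty(B(0,1))$ with integral one and vanishing moments of orders $1,\dots,\lfloor s\rfloor$. Define $f_k$ as before, now with $I_kf=2^{kn}\eta(2^k\cdot)*f$. Since $I_k-I_{k-1}$ annihilates polynomials of degree at most $\lfloor s\rfloor$, (3) holds with $g=|f|+f_s^\sharp$.

In case (C), use a smooth partition of unity and decompose each piece in its chart as in (B). Multiply the terms by a continuous cutoff, supported in the chart and equal to one on the support of the piece, and transfer them to $F$. The charts are bi-Lipschitz, so (3) persists for all $k$ beyond a fixed index. Adding the constant $C\|f\|_{\mathcal X}$ to $g$ covers the remaining $k$.

Now let $M$ be the uncentred maximal operator on $F$ and put $h_Q=\inf_QMg$. Write $\widehat Q$ for the parent of $Q$, with $h_{\widehat Q}=0$ if $Q\in\mathcal D_0$. Define
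$$c_Q^p=\sigma(Q)\big(h_Q^p-h_{\widehat Q}^p\big)\ge0.$$
The sum of $c_Q^p$ over generations $0,\dots,k$ telescopes to $\sum_{Q\in\mathcal D_k}\sigma(Q)h_Q^p\le\|Mg\|_p^p$. Hence $\|c\|\lesssim\|f\|_{\mathcal X}$.

Fix $\xi\in F$, and let $Q_k\in\mathcal D_k$ contain $\xi$. Then
$$h_{Q_k}=\Big(\sum_{j\le k}\frac{c_{Q_j}^p}{\sigma(Q_j)}\Big)^{1/p}\lesssim\sum_{j\le k}2^{jd/p}c_{Q_j}.$$
Summing a geometric series gives
$$\sum_{k\ge m}2^{-ks}h_{Q_k}\lesssim\sum_{j\ge0}2^{ja}\,2^{-s(m-j)_+}c_{Q_j}.\tag{4}$$
By (3) and Fubini's theorem, for $0<r\le1$,
$$\langle|f_k|\rangle_{\Delta(\xi,r)}\lesssim2^{-ks}\langle g\rangle_{\Delta(\xi,r+\lambda2^{-k})}\le2^{-ks}h_{Q_k}.$$
The same bound holds for $|f_k(\xi)|$. If $Pc(\xi)<\infty$, then (4) and dominated convergence show that the averages of $f$ tend to $\sum_kf_k(\xi)$. Thus $f(\xi)=\sum_kf_k(\xi)$.

Put $\phi_m=\sum_{k<m}f_k$ and $c^m_Q=C2^{-s(m-j)_+}c_Q$ for $Q\in\mathcal D_j$. Where $Pc<\infty$, the required inequality follows from (4). Elsewhere $Pc^m=\infty$. Finally, $\|c^m\|\to0$ by dominated convergence. ∎

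**Lemma 5.** *For each $c\in\ell^p$ there is $f\in\mathcal X$ with $f\ge Pc$ everywhere and $\|f\|_{\mathcal X}\lesssim\|c\|$. If $c$ is finitely supported, we may take $f\in C_0(F)$.*

*Proof.* The functions constructed below are lower semicontinuous, so passing to the representative fixed in §1.2 can only increase them.

For $\mathscr L^p_s$, put $g=\sup_Qc_Q\sigma(Q)^{-1/p}\mathbf 1_Q$, so that $\|g\|_p\le\|c\|$. The Bessel kernel satisfies $J_s(x)\gtrsim\sum_{k\ge0}2^{k(n-s)}\mathbf 1_{\{|x|\le2^{-k}\}}$. Hence $J_s*g\gtrsim Pc$. This also covers $C_s^p$, and $W^{s,p}(\mathbb R^n)$ for integer $s$.

In case (A), put $f=\sum_kf_k$, where $f_k=2^{ka}\sum_{Q\in\mathcal D_k}c_Q\varphi_Q$. Let $\nu_k=\|c\|_{\ell^p(\mathcal D_k)}$ and
$$w_j(h)^p=2^{jd}\iint_{|y-z|\le2^{-j}}|h(y)-h(z)|^p\,d\sigma(y)\,d\sigma(z).$$
Bounded overlap and the Lipschitz bound on $\varphi_Q$ give
$$\|f_k\|_p\lesssim2^{-ks}\nu_k,\qquad w_j(f_k)\lesssim\min(1,2^{k-j})2^{-ks}\nu_k.$$
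Therefore $2^{js}w_j(f)\lesssim\sum_k2^{-\min(s,1-s)|j-k|}\nu_k$. By Young's inequality,
$$\|f\|_{\mathcal X}^p\lesssim\|f\|_p^p+\sum_{j\ge0}2^{jsp}w_j(f)^p\lesssim\|c\|^p.$$
For noninteger $s>1$ on $\mathbb R^n$, use smooth bumps and apply the same computation to the derivatives of order $\lfloor s\rfloor$.

In case (C), as in (2), the pullback of $Pc$ to a chart is dominated by a Euclidean potential $Pc'$ with $\|c'\|\lesssim\|c\|$. Take the Euclidean majorants and glue them with a nonnegative smooth partition of unity. ∎

## 4. Localisation

Say that $R\in\mathcal D$ is *near* $X\in\Omega$ if $|X-x_R|<4\ell(R)$, and *far* from $X$ otherwise. Three properties are immediate:

* each generation contains boundedly many cubes near $X$;
* a cube near $X$ satisfies $\ell(R)>\delta(X)/4$;
* the parent of a cube near $X$ is near $X$.

Put $R^*=\Delta(x_R,K_0\ell(R))$. Write $Q\preceq R$ if $Q$ is $R$ or a descendant of $R$.

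The next lemma takes the place of doubling and change-of-pole estimates, which can fail in our setting. It follows the Domar-type approach to Carleson's estimate; compare [Ai].

**Lemma 6.** *Let $b\ge0$, and let $0\le f\in C_0(F)$ vanish outside $\Delta(x_R,2\ell(R))$. Suppose that $u_f(Y)\le H(\ell(R)/\rho(Y))^b$ for all $Y\in\Omega$. Then*
$$u_f(X)\le C_bH\,\omega^X(R^*)\quad\text{whenever $R$ is far from $X$.}$$

*Proof.* Write $r=\ell(R)$. By Ahlfors regularity, for $t\le r$ the points of $B(x_R,5r)$ within distance $t$ of $F$ have volume $\lesssim r^dt^{n+1-d}$. Also $\rho\ge\delta/5$ in this ball. Choose $q>0$ with $bq<n+1-d$. Then
$$\int_{\Omega\cap B(x_R,5r)}u_f^q\lesssim H^qr^{n+1}.$$
If $Z\in\Omega$ and $|Z-x_R|=4r$, then $f$ vanishes on $F\cap B(Z,r)$. So (E2) gives $u_f(Z)\lesssim H$.

Choose $\chi\in C_0(F)$ with $\mathbf 1_{\Delta(x_R,K_0r/2)}\le\chi\le\mathbf 1_{R^*}$. By (E3), $u_\chi(Z)\ge\frac12$ at the same points $Z$. The maximum principle gives $u_f\lesssim Hu_\chi$ on $\Omega\setminus B(x_R,4r)$. ∎

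**Proposition 7.** *Assume (1). For each $c\in\ell^p$ there is a sequence $e$ with $\|e\|\lesssim\|c\|$ such that $\int Pc\,d\omega^X\le V_e(X)+W_e(X)$ for all $X\in\Omega$, where*
$$V_e(X)=\sum_{R\text{ near }X}\ell(R)^{-a}e_R,\qquad W_e(X)=\sum_{R\in\mathcal D_0}e_R\,\omega^X(R^*).$$

*Proof.* For $R\in\mathcal D_j$ and $i\ge0$, let $\mathcal C_i(R)$ be the set of its descendants in $\mathcal D_{j+i}$. Let $\nu_i(R)$ be the $\ell^p$ norm of $c$ on $\mathcal C_i(R)$, and put $f=\sum_{Q\in\mathcal C_i(R)}c_Q\varphi_Q$. By (2), Hölder's inequality and (1),
$$u_f(Y)\lesssim\nu_i(R)S_{j+i}(Y)\lesssim2^{-ib}\nu_i(R)\big(\ell(R)/\rho(Y)\big)^b.$$
If $R$ is far from $X$, Lemma 6 gives
$$\sum_{Q\in\mathcal C_i(R)}c_Q\,\omega^X(Q)\lesssim2^{-ib}\nu_i(R)\,\omega^X(R^*).$$
Multiply by $2^{(j+i)a}$ and sum over $i$:
$$\sum_{Q\preceq R}\ell(Q)^{-a}c_Q\,\omega^X(Q)\lesssim\ell(R)^{-a}\,\tilde c_R\,\omega^X(R^*),\qquad\tilde c_R:=\sum_{i\ge0}2^{-i(b-a)}\nu_i(R).\tag{5}$$
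For each $i$ we have $\sum_R\nu_i(R)^p\le\|c\|^p$. Since $b>a$, Minkowski's inequality gives $\|\tilde c\|\lesssim\|c\|$.

Now split $\int Pc\,d\omega^X=\sum_Q\ell(Q)^{-a}c_Q\,\omega^X(Q)$ into near and far cubes. For near cubes use $\omega^X(Q)\le1$. Each far cube descends from a unique maximal far cube $R$, which either lies in $\mathcal D_0$ or is a child of a near cube. Apply (5) to each such $R$, using $\omega^X(R^*)\le1$ in the second case. The assertion follows with
$$e_R=C\Big(c_R+\tilde c_R+\sum_{R'\in\mathcal C_1(R)}\tilde c_{R'}\Big),$$
since each cube has boundedly many children. ∎

## 5. Proof of Theorem 1

### 5.1. The maximal estimate

**Proposition 8.** *If $d-sp<\gamma\le d$ and $\mu$ is a $\gamma$-measure, then*
$$\|Pe\|_{L^p(\mu)}+\|N_\gamma V_e\|_{L^p(\mu)}+\|N_\gamma W_e\|_{L^p(\mu)}\lesssim\|e\|.$$

*Proof.* **The potential.** Since $\mu(Q)\lesssim\ell(Q)^\gamma$ and $\gamma>ap$,
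$$\|Pe\|_{L^p(\mu)}\lesssim\sum_{k\ge0}2^{k(a-\gamma/p)}\|e\|\lesssim\|e\|.\tag{6}$$

**The term $V_e$.** Let $X\in\Gamma_\gamma(\xi)$ and $t=\rho(X)$. A near cube with $\ell(R)\ge|X-\xi|$ satisfies $|\xi-x_R|<5\ell(R)$. By (2), these cubes contribute at most $P(T_5e)(\xi)$, which is controlled by (6).

Let $\mathcal R$ be the set of remaining near cubes, and write $\kappa_R=\kappa(\ell(R))$. The function $\kappa$ is increasing and doubling, and $t<4\ell(R)$ for near cubes. So for $R\in\mathcal R$,
$$|\xi-x_R|^\gamma\le(5|X-\xi|)^\gamma\lesssim\kappa(t)\lesssim\kappa_R.\tag{7}$$
We also have
$$\sum_{j\ge0:\ 2^{-j}>t/4}2^{jap'}\kappa(2^{-j})^{p'/(2p)}\lesssim\kappa(t)^{-p'/(2p)}.\tag{8}$$
Indeed, if $a>0$, the terms are $2^{jap'/2}$ and the right side is $t^{-ap'/2}$. If $a=0$, the terms are comparable to $(1+j)^{-1/2}$ and the right side is $(\log(e/t))^{1/2}$.

As in the usual proof of weighted Hardy inequalities, apply Hölder's inequality with a weight. Using (8) and then (7),
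$$\Big(\sum_{R\in\mathcal R}\ell(R)^{-a}e_R\Big)^p\lesssim\kappa(t)^{-1/2}\sum_{R\in\mathcal R}e_R^p\kappa_R^{-1/2}
\lesssim\sum_{R\in\mathcal D}e_R^p\kappa_R^{-1/2}\,\frac{\mathbf 1_{\{|\xi-x_R|^\gamma\le C\kappa_R\}}}{|\xi-x_R|^{\gamma/2}}.$$
The last expression does not depend on $X$. Summation over dyadic annuli gives
$$\int_{|\xi-x_R|^\gamma\le C\kappa_R}|\xi-x_R|^{-\gamma/2}\,d\mu(\xi)\lesssim\kappa_R^{1/2}.$$
So that expression has $\mu$-integral $\lesssim\|e\|^p$, as required.

**The term $W_e$.** By bounded overlap, $\sum_{R\in\mathcal D_0}\omega^X(R^*)\lesssim1$. Hence $W_e\lesssim\|e\|$, which suffices when $\Omega$ is bounded.

In the half-space, Jensen's inequality gives $W_e(X)^p\lesssim\sum_{R\in\mathcal D_0}e_R^p\,\omega^X(R^*)$. Since $\Gamma_\gamma(\xi)\subset B(\xi,K)$ and $\mu(Q)\lesssim1$ for $Q\in\mathcal D_0$, it is enough to show
$$\sum_{Q\in\mathcal D_0}\ \sup_{X\in\Omega\cap B(x_Q,K+1)}\omega^X(R^*)\lesssim1\qquad(R\in\mathcal D_0).$$
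Boundedly many $Q$ satisfy $|x_Q-x_R|\le10(K+K_0)$, and each contributes at most one. For the other $Q$, put $Y_Q=(1,x_Q)$ and $Y_R=(1,x_R)$. By (E5) and Harnack's inequality, the supremum is at most a constant times
$$\omega^{Y_Q}(R^*)\approx G_L(Y_Q,Y_R)=G_{L^T}(Y_R,Y_Q)\approx\omega_{L^T}^{Y_R}(\Delta(x_Q,1)).$$
These quantities have bounded sum in $Q$, because $\omega^{Y_R}_{L^T}$ is a probability measure. ∎

### 5.2. Parts (a) and (b)

Take $\phi_m,c^m$ from Lemma 4, and let $e^m$ correspond to $c^m$ in Proposition 7. Then
$$\int|f-\phi_m|\,d\omega^X\le V_{e^m}(X)+W_{e^m}(X).\tag{9}$$
On compact subsets of $\Omega$ the right side is $O(\|c^m\|)$. Thus $f$ is $\omega^X$-integrable and $u_{\phi_m}\to u_f$ locally uniformly. By Caccioppoli's inequality, $u_f$ is a weak solution. Part (a) follows from (9) with $m=0$ and Proposition 8.

Put $\Theta_m=N_\gamma V_{e^m}+N_\gamma W_{e^m}+Pc^m$. This is a Borel function, since the maximal functions are lower semicontinuous. Because $u_{\phi_m}$ is continuous up to the boundary,
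$$\limsup_{\Gamma_\gamma(\xi)\ni X\to\xi}|u_f(X)-f(\xi)|\le\Theta_m(\xi).$$
Also $\Theta_m=\infty$ wherever $f=\infty$. So $E_\gamma(f)$ lies in the Borel set $\{\liminf_m\Theta_m>0\}$.

By Proposition 8 and Fatou's lemma, this set is null for every $\gamma$-measure. Frostman's lemma [Ma, Theorem 8.8] says that a Borel set of positive $\mathcal H^\gamma$ measure carries a nonzero $\gamma$-measure. Hence $\mathcal H^\gamma(E_\gamma(f))=0$.

Next suppose $|X-\xi|<K\delta(X)$. Every cube near $X$ satisfies $|\xi-x_R|<(4K+4)\ell(R)$. By (2) and (9), the nontangential upper limit of $|u_f(X)-f(\xi)|$ is at most
$$Pz^m(\xi)+C\|c^m\|,\qquad z^m:=T_{4K+4}e^m+c^m.$$
Choose a subsequence with $\sum_i\|z^{m_i}\|<\infty$, and put $z=\sum_iz^{m_i}$. Wherever $Pz<\infty$ we have $Pz^{m_i}\to0$, so nontangential convergence holds there.

By (6) and Frostman's lemma, $\{Pz=\infty\}$ has dimension at most $d-sp$. In $\mathbb R^n$, the proof of Lemma 5 gives $Pz\lesssim J_s*g$ with $g\in L^p$, so this set has zero Bessel capacity. Taking a union over integers $K$ handles all apertures. ∎

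### 5.3. Parts (c) and (d)

**Lemma 9.** *If $X_i\in\Omega$ and $\sum_i\kappa(\rho(X_i))<\infty$, there is $0\le f\in\mathcal X$ with $u_f(X_i)\to\infty$.*

*Proof.* Discarding finitely many points, assume $t_i=\delta(X_i)\le1$. Let $\Delta_i$ be the surface ball of radius $K_0t_i$ centred at a boundary point nearest to $X_i$. By (E3), $\omega^{X_i}(\Delta_i)\ge\frac12$.

Choose $m$ with $2^{-m-1}<t_i\le2^{-m}$, and define $c^i$ as follows, with all other entries zero.

* If $a>0$, put $c^i_Q=2^{-ma}$ for the cubes of $\mathcal D_m$ that meet $\Delta_i$.
* If $a=0$, put $c^i_Q=1/(m+1)$ for the cubes of generations $0,\dots,m$ that meet $\Delta_i$.

In both cases $Pc^i\ge1$ on $\Delta_i$ and $\|c^i\|^p\lesssim\kappa(t_i)$. Choose $H_i\to\infty$ with $\sum_iH_i^p\kappa(t_i)<\infty$. Then $c=\sup_iH_ic^i$ lies in $\ell^p$. The function $f$ given by Lemma 5 satisfies $u_f(X_i)\ge H_i/2$. ∎

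The corkscrew condition provides, for each $\xi\in F$ and all small $t$, a point $X(\xi,t)\in\Omega$ with
$$t\le\delta(X(\xi,t))\le|X(\xi,t)-\xi|\le C_1t.$$
Note also that $t=o(\kappa(t)^{1/\gamma})$ as $t\to0$.

For (c), choose small balls $\Delta(\xi_i,r_i)$ with $\sum r_i^\gamma<\infty$ that cover each point of $E$ infinitely often. Define $t_i$ by $\kappa(t_i)=(2r_i)^\gamma$, and put $X_i=X(\xi_i,t_i)$. If the radii are small enough, then $C_1t_i\le r_i$. For $\xi\in\Delta(\xi_i,r_i)$ we get
$$|X_i-\xi|<2r_i\le\kappa(\rho(X_i))^{1/\gamma},$$
so $X_i\in\Gamma_\gamma(\xi)$. Since $\sum\kappa(\rho(X_i))\lesssim\sum r_i^\gamma$, Lemma 9 gives $f$ such that $u_f$ is unbounded as $X\to\xi$ in $\Gamma_\gamma(\xi)$, for every $\xi\in E$.

For (d), choose $t_j\to0$ with $\psi(t_j)^d\ge2^j\kappa(t_j)$ and $2C_1t_j\le\psi(t_j)\le1$. Cover $F\cap B(0,j)$ by $O(j^d\psi(t_j)^{-d})$ surface balls of radius $\psi(t_j)/2$. For each centre $\zeta$ take the point $X(\zeta,t_j)$. The sum of $\kappa\circ\rho$ over all these points is $\lesssim\sum_jj^d2^{-j}<\infty$. For each $\xi\in F$ and all large $j$, one of the points chosen at stage $j$ satisfies $|X-\xi|<\psi(t_j)\le\psi(\rho(X))$. Apply Lemma 9. ∎

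## 6. Proof of Theorem 2

Theorem 1(a) gives (i)⇒(ii), and (ii)⇒(iii) is trivial.

**(iii)⇒(iv).** Let $t=\delta(X)\le1$, let $\widehat X\in F$ be nearest to $X$, and put $\beta=1-sp/d$. Then $X\in\Gamma_d(\xi)$ for every $\xi\in\Delta(\widehat X,(K-1)t^\beta)$. This ball has measure $\gtrsim t^{ap}$, so $t^{ap}|u_f(X)|^p\lesssim\|f\|_{\mathcal X}^p$. The maximum principle extends the bound to $\delta(X)>1$.

**(iv)⇒(i).** We must improve the exponent $a$ in (iv) to an exponent $b>a$ in (1). By (iv) and Lemma 5, every finitely supported $c$ satisfies
$$\int Pc\,d\omega^Y\lesssim\rho(Y)^{-a}\|c\|.$$
Let $c$ be finitely supported in $\{Q:Q\preceq R\}$, and put $f=\sum_Q\ell(Q)^{-a}c_Q\varphi_Q$. By (2), $f\le P(T_2c)$, so $u_f\lesssim\rho^{-a}\|c\|$. Apply Lemma 6 with $b=a$ and $H=C\ell(R)^{-a}\|c\|$. For $R$ far from $X$, it gives
$$\sum_{Q\preceq R}c_Q\,\ell(Q)^{-a}\omega^X(Q)\lesssim\|c\|\,\ell(R)^{-a}\omega^X(R^*).$$
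By duality,
$$\sum_{Q\preceq R}\big(\ell(Q)^{-a}\omega^X(Q)\big)^{p'}\lesssim\big(\ell(R)^{-a}\omega^X(R^*)\big)^{p'}.\tag{10}$$

Fix $X$, and let $j_0$ be the least integer with $2^{-j_0}\le\rho(X)/4$. Put
$$y_k=(2^{ka}S_k(X))^{p'},\qquad\Sigma_j=\sum_{k\ge j}y_k.$$
For $j\ge j_0$, every $R\in\mathcal D_j$ is far from $X$. Bounded overlap gives $\sum_{R\in\mathcal D_j}\omega^X(R^*)^{p'}\lesssim S_j(X)^{p'}$. Summing (10) over $\mathcal D_j$ therefore yields
$$\Sigma_j\le C_2y_j<\infty\qquad(j\ge j_0),$$
with $C_2>1$ independent of $X$ and $j$.

We finish by hole filling. We have $\Sigma_{j+1}=\Sigma_j-y_j\le(1-C_2^{-1})\Sigma_j$. Define $\eta>0$ by $2^{-\eta p'}=1-C_2^{-1}$. For $k\ge j_0$,
$$y_k\le\Sigma_k\le C_2\,2^{-\eta p'(k-j_0)}y_{j_0}.$$
Since $S_{j_0}(X)\le1$, this gives $S_k(X)\lesssim2^{-(a+\eta)(k-j_0)}$. That is (1) with $b=a+\eta$. For $k<j_0$, (1) follows from $S_k\le1$. ∎

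## 7. Proof of Theorem 3

Write $\tau=2^{-k}/\rho(X)$.

**(a)** We prove the familiar growth bound
$$\omega^X(\Delta(\xi,r))\lesssim(r/\delta(X))^{n-1+\varepsilon},\tag{11}$$
with $\varepsilon$ as in (E2). It suffices, because then
$$\sum_{Q\in\mathcal D_k}\omega^X(Q)^{p'}\le\sup_{Q\in\mathcal D_k}\omega^X(Q)^{p'-1}\lesssim\tau^{(n-1+\varepsilon)(p'-1)}.$$

First let $\Omega$ be bounded. Put $t=\delta(X)$ and $B=B(X,t/2)$. We may assume $r\le t/16$. By the Lax–Milgram theorem there is $v\in W^{1,2}_0(\Omega)$ with
$$\int A\nabla w\cdot\nabla v=\langle w\rangle_B\qquad(w\in W^{1,2}_0(\Omega)).$$
Take $w=v$ and use (E4) on a boundary-centred ball of radius $2t$ containing $B$. This gives $\|\nabla v\|_2\lesssim t^{(1-n)/2}$. A second use of (E4) gives $\langle v^2\rangle_{B(\xi,t/2)}^{1/2}\lesssim t^{1-n}$.

The ball $B(\xi,t/2)$ is disjoint from $B$, so $L^Tv=0$ in its intersection with $\Omega$. By (E2),
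$$\sup_{B(\xi,4r)}|v|\lesssim(r/t)^\varepsilon t^{1-n}.$$
Choose $0\le\varphi\in C_c^\infty(B(\xi,2r))$ with $\varphi=1$ on $B(\xi,r)$ and $|\nabla\varphi|\lesssim1/r$. Then $u_\varphi-\varphi\in W_0^{1,2}(\Omega)$ and $\varphi=0$ on $B$. The Harnack and Caccioppoli inequalities give
$$\omega^X(\Delta(\xi,r))\lesssim\langle u_\varphi-\varphi\rangle_B=-\int A\nabla\varphi\cdot\nabla v\lesssim r^{n-1}\sup_{B(\xi,4r)}|v|.$$
This proves (11).

For the half-space, apply this argument to half-balls with radii tending to infinity. The constants are dilation invariant, and the solutions with datum $\varphi$ increase to $u_\varphi$.

**(b)** The estimate $(D)_q$ implies $|u_f(X)|\lesssim\rho(X)^{-d/q}\|f\|_q$. Test this on finite sums $f=\sum_{Q\in\mathcal D_k}c_Q\varphi_Q$, for which $\|f\|_q\lesssim2^{-kd/q}\|c\|_{\ell^q}$. Duality gives
$$\sum_{Q\in\mathcal D_k}\omega^X(Q)^{q'}\lesssim\tau^{d(q'-1)}.$$
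For $q=p$ this is the first claim. If $d=n$ and $q>p$, combine it with (11):
$$\sum_{Q\in\mathcal D_k}\omega^X(Q)^{p'}\lesssim\tau^{(n-1+\varepsilon)(p'-q')+n(q'-1)}.$$
Hence $\dim_pL\ge n-(1-\varepsilon)\frac{q-p}{q-1}$, which proves the second claim.

**(c)** For continuous coefficients on a $C^1$ domain, (E2) holds with every $\varepsilon<1$. This is the classical Campanato estimate, obtained by flattening the boundary and freezing the coefficients; it also follows from the $W^{1,q}$ estimates, $q<\infty$, of [AQ]. So (11) holds for every $\varepsilon<1$, and $\dim_pL\ge n$.

**(d)** Put $\theta=1/p-s\in(0,1)$. Write $x=(x_1,x')$ and use polar coordinates $x_1=r\cos\phi$, $t=r\sin\phi$. Let
$$A=\theta^{-1}e_r\otimes e_r+\theta\,e_\phi\otimes e_\phi+I_{x'}.$$
The function $v=r^\theta\sin\phi$ is positive in the half-space, vanishes continuously on the boundary, and satisfies
$$\operatorname{div}(A\nabla v)=\theta^{-1}r^{-1}(rv_r)_r+\theta r^{-2}v_{\phi\phi}=0.$$
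Let $X_0=(10,0)$. By (E5), $G_L(X_0,\cdot)\approx v$ in $\Omega\cap B(0,2)$. Hence
$$\omega^{X_0}(\Delta(\xi,2^{-k}))\approx2^{-k(n-1+\theta)}\qquad\text{when }\xi_1=0,\ |\xi'|\le1.$$
There are $\gtrsim2^{k(n-1)}$ disjoint balls of this kind. Each meets boundedly many cubes of $\mathcal D_k$, and each cube meets boundedly many of the balls. Therefore
$$S_k(X_0)\gtrsim2^{k(n-1)/p'}\,2^{-k(n-1+\theta)}=2^{-ka}.$$
So the sequence $(\ell(Q)^{-a}\omega^{X_0}(Q))_{Q\in\mathcal D}$ is not in $\ell^{p'}$, and there is $c\in\ell^p$ with $\int Pc\,d\omega^{X_0}=\infty$. Lemma 5 gives $0\le f\in\mathcal X$ with $u_f(X_0)=\infty$. By Harnack's inequality, $u_f\equiv\infty$. ∎
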